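\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\sExt}{\mathscr{E}\!\mathit{xt}}
\DeclareMathOperator{\charact}{char}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\title[A short proof that generic vanishing fails]{A short proof that generic
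vanishing fails in characteristic $p>0$ and for log canonical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Much of what is known about complex varieties of maximal Albanese dimension rests on
the vanishing of the cohomology of topologically trivial line bundles. The following
form of this vanishing was predicted by Green and Lazarsfeld \cite{GL91}. It is due to
Hacon \cite{Hac04}, and was extended to K\"ahler manifolds in \cite{PP09}.

\begin{thm}\label{GV}
Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed
field of characteristic $0$, and let $\lambda:X\to A$ be a morphism to an abelian
variety with $\dim\lambda(X)=n$. Then, in the notation of \eqref{not},
$$R^i{\pi_{\widehat A}}_*\sL=0\qquad\text{for all } i<n.$$
\end{thm}

Hacon and Kov\'acs \cite[Theorem 1.3]{HK15} showed that neither the hypothesis on the
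characteristic nor smoothness can be dropped. We give a short proof of their theorem.
It shows that the cohomology can be nonzero for \emph{every} topologically trivial
twist, and that in characteristic $p$ this happens on a smooth subvariety of an abelian
variety. We also correct the statement in characteristic $0$.

\begin{notation}\label{not}
Varieties are integral and defined over an algebraically closed field $k$. Given a
morphism $\lambda$ from a projective variety $X$ to an abelian variety $A$, we put
$\widehat A=\Pic^0(A)$. We write $\sL$ for the pull-back of the normalized Poincar\'e
bundle to $X\times\widehat A$, and $\pi_{\widehat A}$ for the second projection of this
product. The word \emph{Gorenstein} includes the Cohen--Macaulay condition.
\end{notation}

\begin{thm}\label{main}
For every $k$, and in each of the cases below that applies to $k$, there are a normal
projective variety $X$ of dimension $n$, an abelian variety $A$, and a morphism
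$\lambda:X\to A$, birational onto its image, such that
$$R^{n-1}{\pi_{\widehat A}}_*\sL\ne0\qquad\text{and}\qquad
H^{n-1}(X,\lambda^*P)\neq0\ \text{ for all }P\in\widehat A.$$
\begin{itemize}
\item[(a)] $\charact k=p>0$, $n=6$, $X$ is smooth, and $\lambda$ is a closed embedding.
\item[(b)] $\charact k=0$, $n=3$, $X$ has isolated log canonical singularities, $K_X$
is Cartier, and $\lambda$ is a closed embedding.
\item[(c)] $\charact k=0$, $n=3$, $X$ is Gorenstein and log canonical, and $\Sing X$ is
a disjoint union of smooth rational curves.
\end{itemize}
\end{thm}

In particular $\lambda$ is projective, and it is generically finite and separable onto
its image. So (a) contains the characteristic $p$ part of \cite[Theorem 1.3]{HK15}.

In characteristic $0$ that theorem asks for singularities that are isolated, Gorenstein
and log canonical. If ``Gorenstein'' is taken to mean only that $K_X$ is Cartier, this
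is (b). If it includes Cohen--Macaulay, as it does in \cite[3.13]{HK15}, then the
assertion is false, for the following reason.

\begin{prop}\label{sharp}
Theorem \ref{GV} remains true if $X$ is only assumed to be normal and Cohen--Macaulay
with isolated singularities.
\end{prop}

\begin{rem}
One must therefore give up either ``Cohen--Macaulay'' or ``isolated'', and (b) and (c)
show that either change suffices. The construction in \cite{HK15} yields the second
version. Its local model \cite[3.9]{HK15} is a bundle over an elliptic curve whose
fiber is the affine cone over a plane cubic, so it is singular along a curve.
\end{rem}

The proof of \eqref{main} rests on one observation. If $f:A\to\P^N$ is finite and
surjective and $P\in\widehat A$ is nontrivial, then $\sO_{\P^N}(-1)$ is a direct summand
of $f_*P$. Hence, for any $Z\subseteq\P^N$,
$$H^i(Z,\sO_Z(-1))\ \text{ is a direct summand of }\ H^i(f^{-1}Z,P|_{f^{-1}Z}).$$
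It remains to take for $Z$ a counterexample to Kodaira vanishing and to choose $f$
transversal to it.

\begin{rem}
The proof in \cite{HK15} builds counterexamples to Grauert--Riemenschneider vanishing
from cones, transports them to varieties over $A$, and concludes by the Fourier--Mukai
transform and the criterion of \cite{PP11}. The work closest to ours is that of
Filipazzi \cite{Fil18}, who obtains counterexamples for $p\geq3$ already in dimension
$2$. The idea of taking the fiber product, over a projective space, of an abelian
variety and a counterexample to Kodaira vanishing is his; a similar fiber product occurs
in \cite[3.13]{HK15}. He uses the trace to split off the structure sheaf, which needs
degrees prime to $p$. He then passes to isogenies and a cyclic cover in order to apply
the Fourier--Mukai criterion.

Splitting $f_*P$ instead gives the required cohomology directly. Our proof of
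\eqref{main} uses no Fourier--Mukai transform, no failure of Grauert--Riemenschneider
vanishing, no auxiliary covers and no condition on degrees. In characteristic $p$ it
starts, as \cite{HK15} does, from the example of Lauritzen and Rao \cite{LR97}.
\end{rem}

\section{Preliminaries}

We use two classical facts, both valid in every characteristic.

First, let $A$ be an abelian variety. A nontrivial $P\in\widehat A$ has $H^i(A,P)=0$ for
all $i$, and an ample line bundle $M$ has $H^i(A,M)\neq0$ exactly when $i=0$
\cite[\S8, \S16]{Mum70}.

The second is Horrocks' criterion \cite{Hor64}: a vector bundle $\sE$ on $\P^N$ with
$H^i(\P^N,\sE(j))=0$ for all $0<i<N$ and all $j\in\mathbb Z$ is a direct sum of line
bundles. (The hypothesis says that the graded module $\bigoplus_jH^0(\P^N,\sE(j))$ has
depth $N+1$, so it is free by the Auslander--Buchsbaum formula.)

\begin{lem}\label{split}
Let $A$ be an abelian variety of dimension $N$, let $f:A\to\P^N$ be a finite morphism,
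and let $P\in\widehat A$ be nontrivial. Then $\sO_{\P^N}(-1)$ is a direct summand of
$f_*P$.
\end{lem}

\begin{proof}
A finite morphism of smooth varieties of equal dimension is flat, so $f_*P$ is a vector
bundle. The line bundle $M=f^*\sO(1)$ is ample, and
$$H^i(\P^N,(f_*P)(j))=H^i(A,P\otimes M^j).$$
For $0<i<N$ these groups vanish, as is well known (see for example \cite[\S3]{MB26}):
use the first fact above for $j\geq0$, and Serre duality for $j<0$. Thus
$f_*P\simeq\bigoplus_r\sO(a_r)$. Since $H^0(A,P)=0$, every $a_r$ is negative. Since
$H^0(A,P\otimes M)\neq0$, some $a_r$ equals $-1$.
\end{proof}

A morphism $f:A\to\P^N$ is \emph{transversal} to a smooth locally closed subvariety $W$
if $df(T_aA)+T_{f(a)}W=T_{f(a)}\P^N$ for all $a\in f^{-1}W$. The scheme $f^{-1}W$ is
then smooth, by the Jacobian criterion. The next lemma is the usual dimension count
behind Bertini's theorem (cf.\ \cite[II.8.18]{Har77}).

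\begin{lem}\label{bertini}
Let $A$ be a smooth projective variety of dimension $N$. Given finitely many smooth
locally closed subvarieties of $\P^N$, there is a finite morphism $f:A\to\P^N$
transversal to all of them.
\end{lem}

\begin{proof}
Let $M$ be very ample on $A$ and put $V=H^0(A,M)^{\oplus(N+1)}$. Fix $a\in A$ and
trivialize $M$ near $a$. As $M$ is very ample, the linear map
$$V\to k^{N+1}\times\Hom(T_aA,k^{N+1}),\qquad s\mapsto(s(a),d_as),$$
is surjective. In particular the condition $s(a)=0$ has codimension $N+1$ in $V$.

Let $W$ be one of the given subvarieties. We may assume that its codimension $c$ is
positive. Let $\widetilde W\subset k^{N+1}\setminus\{0\}$ be the cone over it. The
condition that $s(a)\in\widetilde W$ and that the induced map
$$T_aA\to k^{N+1}/T_{s(a)}\widetilde W\simeq k^c$$
is not surjective has codimension $c+(N-c+1)=N+1$ in $V$.

Since $\dim A=N$, a general $s\in V$ satisfies none of these conditions at any point of
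$A$. It defines a morphism $f:A\to\P^N$ transversal to each $W$, and $f$ is finite
because $f^*\sO(1)\simeq M$ is ample.
\end{proof}

\section{Examples}

\begin{defn}\label{adm}
Let $Z$ be a normal projective variety of dimension $n$, $g:Z\to\P^N$ a morphism, and
$v\in\P^N$ a point. Put $Z^\circ=Z\setminus g^{-1}(v)$. We call $(Z,g,v)$
\emph{admissible} if
\begin{itemize}
\item[(i)] $Z^\circ$ is nonempty and smooth, and $g:Z^\circ\to\P^N\setminus\{v\}$ is a
closed embedding, and
\item[(ii)] $H^{n-1}(Z,g^*\sO(-1))\neq0$.
\end{itemize}
\end{defn}

We need one admissible triple for each case of \eqref{main}. All three come from known
counterexamples to Kodaira or Kawamata--Viehweg vanishing.

\begin{ex}\label{ex-a}
Let $\charact k=p>0$. By \cite{LR97} there are a smooth projective sixfold $Z$ and a
very ample line bundle $L$ with $H^5(Z,L^{-1})\neq0$. If $g$ is the embedding defined by
$L$ and $v$ is any point, then $(Z,g,v)$ is admissible.

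For completeness we recall their construction, with a dimension count as the last step.
Let $Y\subset\P^3\times\P^3$ be the smooth divisor defined by $q=\sum x_iy_i$. Let $\sK$
be the kernel of $(y_i^p):\sO_Y^{\oplus4}\to\sO_Y(0,p)$. As $\sum x_i^py_i^p=q^p$, the
vector $(x_i^p)$ defines a subbundle $\sO_Y(-p,0)\subset\sK$. Let $\sG$ be the quotient.
The rank $2$ bundle $\sG(0,p)$ has determinant $\sO_Y(p,p)$, and it is generated by the
six Koszul relations among the $y_i^p$. Hence its bundle of rank one quotients
$\rho:Z\to Y$ embeds in $Y\times\P^5$, and $L=\sO_Z(3)\otimes\rho^*\sO_Y(1,1)$ is very
ample.

We have $\omega_Z=\sO_Z(-2)\otimes\rho^*\sO_Y(p-3,p-3)$, so
\begin{align*}
H^5(Z,L^{-1})^\vee\simeq H^1(Z,\omega_Z\otimes L)&\simeq H^1(Y,\sG(p-2,2p-2))\\
&\simeq H^1(Y,\sK(p-2,2p-2)).
\end{align*}
The last step holds because $\sO_{\P^3}(-2)$ and $\sO_{\P^3}(-3)$, and hence
$\sO_Y(-2,2p-2)$, have no cohomology. By the definition of $\sK$, the last group
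contains the part of bidegree $(p-2,3p-2)$ of $k[x,y]/(q,y_0^p,\dots,y_3^p)$. With
$R=k[y]/(y_0^p,\dots,y_3^p)$, this part is the cokernel of
$$q:\ k[x]_{p-3}\otimes R_{3p-3}\longrightarrow k[x]_{p-2}\otimes R_{3p-2}.$$
Replacing each exponent $e$ by $p-1-e$ shows that $\dim R_{4p-4-d}=\binom{d+3}{3}$ for
$0\le d<p$. So the source has dimension $\binom p3\binom{p+2}3$ and the target has
dimension $\binom{p+1}3^2$. Their ratio is $(p^2-4)/(p^2-1)<1$, so the cokernel is
nonzero.
\end{ex}

For the rest of this section $\charact k=0$. We use the following standard properties of
cones.

\begin{lem}\label{cone}
Let $S\subset\P^{N-1}$ be a projectively normal abelian variety of positive dimension,
and let $C\subset\P^N$ be the projective cone over it. Then $C$ is normal and log
canonical, $K_C$ is Cartier, $\Sing C$ is the vertex, and $H^1(C,\sO_C)=0$.
\end{lem}

\begin{proof}
The cone is smooth away from the vertex, and it is normal by projective normality.
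Blowing up the vertex of the affine cone gives the total space of $\sO_S(-1)$. Let
$\eta$ be a nowhere vanishing top form on $S$, and let $t$ be the fiber coordinate in a
local trivialization. The form $\eta\wedge dt/t$ does not depend on the trivialization.
It has a simple pole along the smooth exceptional divisor and no other zeros or poles.
So $K_C$ is Cartier and this divisor has discrepancy $-1$, which makes the vertex a log
canonical singular point.

View $S$ as the hyperplane section at infinity of $C$. For $j\geq1$ the map
$H^0(\sO_C(j))\to H^0(\sO_S(j))$ is surjective, so $H^1(\sO_C(j-1))\to H^1(\sO_C(j))$ is
injective. Serre vanishing now gives $H^1(\sO_C)=0$.
\end{proof}

In both of the next examples $Z$ is a threefold with $H^1(Z,\sO_Z)=0$, and there is a
divisor $S\in|g^*\sO(1)|$ with $H^1(S,\sO_S)\ne0$. Condition (ii) then follows from the
exact sequence
$$0=H^1(Z,\sO_Z)\to H^1(S,\sO_S)\to H^2(Z,g^*\sO(-1)).$$

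\begin{ex}\label{ex-b}
Embed an abelian surface $S$ by a large power of a very ample line bundle, so that it is
projectively normal \cite[Ex.\ II.5.14]{Har77}. Let $g:Z\hookrightarrow\P^N$ be the
projective cone over $S$, with vertex $v$. Then $S$ is a hyperplane section of $Z$, so
$(Z,g,v)$ is admissible by \eqref{cone}. By the same lemma $Z$ is log canonical, $K_Z$
is Cartier, and $\Sing Z=\{v\}$.
\end{ex}

\begin{ex}\label{ex-c}
This is a variant of an example of Sommese \cite{Som86}; see also \cite{AJ89} and
\cite{Fuj17}. Let $\rho:T=\P(\sO\oplus\sO(1)^{\oplus3})\to\P^1$, with tautological
quotient $H$. The four summands give sections
$$w\in H^0(T,H)\qquad\text{and}\qquad x_0,x_1,x_2\in H^0(T,H\otimes\rho^*\sO(-1)).$$
Let $Z\subset T$ be defined by $x_0^3+x_1^3+x_2^3=0$. It is a Zariski locally trivial
bundle over $\P^1$ whose fiber is the projective cone over the Fermat cubic curve $E$.
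By \eqref{cone}, $Z$ is normal and log canonical, and $\Sing Z$ is the curve
$\Gamma=\{x_0=x_1=x_2=0\}\simeq\P^1$. As a divisor in a smooth variety, $Z$ is
Gorenstein. The lemma also gives $\rho_*\sO_Z=\sO_{\P^1}$ and $R^1\rho_*\sO_Z=0$, so
$H^1(Z,\sO_Z)=0$. The divisor $S=Z\cap\{w=0\}$ is $\P^1\times E$, so
$H^1(S,\sO_S)\neq0$.

Let $t_0,t_1$ be coordinates on $\P^1$. The seven sections $w$ and $t_ax_b$ of $H$ define
a morphism $T\to\P^6$, and the preimage of $v=[1:0:\dots:0]$ is $\Gamma$. The six charts
$\{t_ax_b\neq0\}$ cover $\P^6\setminus\{v\}$. The preimage of such a chart is an affine
$4$-space with coordinates
$$\frac{t_{a'}x_b}{t_ax_b}\ \ (a'\neq a),\qquad
\frac{t_ax_{b'}}{t_ax_b}\ \ (b'\neq b),\qquad\frac{w}{t_ax_b},$$
all of which are pulled back from the chart. So the morphism is a closed embedding over
$\P^6\setminus\{v\}$. If $g$ is its restriction to $Z$, then $(Z,g,v)$ is admissible.
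\end{ex}

\section{Main result}

\begin{prop}\label{transfer}
Let $(Z,g,v)$ be admissible, with $g:Z\to\P^N$ and $\dim Z=n$, and let $A$ be any
abelian variety of dimension $N$. Then there are a normal projective variety $X$, a
finite surjective morphism $h:X\to Z$, and a morphism $\lambda:X\to A$ such that
\begin{itemize}
\item $h^{-1}Z^\circ$ is smooth, and $h$ is \'etale over a neighborhood of $g^{-1}(v)$;
\item $\lambda$ is birational onto its image, and is a closed embedding if $g$ is one;
\item $H^{n-1}(X,\lambda^*P)\neq0$ for all $P\in\widehat A$, and
$R^{n-1}{\pi_{\widehat A}}_*\sL$ has positive rank.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{bertini} there is a finite morphism $f:A\to\P^N$ transversal to $g(Z^\circ)$
and to $\{v\}$. The second condition means that $f$ is \'etale over a neighborhood of
$v$. Let
$$X'=Z\times_{\P^N}A,$$
with projections $h:X'\to Z$ and $\lambda:X'\to A$. By base change $h$ is finite and
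flat, and it is \'etale over a neighborhood of $g^{-1}(v)$. By transversality
$h^{-1}Z^\circ\simeq f^{-1}(g(Z^\circ))$ is smooth. Hence $X'$ is normal, and by flatness
each of its connected components is a variety mapping onto $Z$. Again by base change,
$\lambda$ is an embedding on the dense open set $h^{-1}Z^\circ$, and it is a closed
embedding if $g$ is one. So every component of $X'$ has the first two properties.

Let $P\in\widehat A$ be nontrivial. As $f$ is affine, $h_*\lambda^*P\simeq g^*f_*P$.
Therefore \eqref{split} gives
$$H^{n-1}(X',\lambda^*P)\simeq H^{n-1}(Z,g^*f_*P)\supseteq H^{n-1}(Z,g^*\sO(-1))\neq0.$$
For each component $X$ of $X'$, the set of $P$ with $H^{n-1}(X,\lambda^*P)\neq0$ is
closed in $\widehat A$ by semicontinuity. These finitely many sets cover
$\widehat A\setminus\{0\}$, so for some $X$ the set is all of $\widehat A$. For this $X$,
the function $h^{n-1}(X,\lambda^*P)$ is a positive constant on a dense open subset of
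$\widehat A$. There $R^{n-1}{\pi_{\widehat A}}_*\sL$ is locally free of that rank, by
Grauert's theorem \cite[III.12.9]{Har77}.
\end{proof}

\begin{proof}[Proof of \eqref{main}]
Apply \eqref{transfer} to \eqref{ex-a}, \eqref{ex-b} and \eqref{ex-c} respectively. In
each case $\Sing X=h^{-1}(\Sing Z)$, and $h$ is \'etale along this set. The properties
of being log canonical, of being Gorenstein, and of having Cartier canonical divisor are
preserved by \'etale pull-back. In case (c), $\Sing X$ is a finite \'etale cover of
$\P^1$, hence a disjoint union of copies of $\P^1$.
\end{proof}

Finally we show that (b) and (c) cannot be combined. This plays no role in the proof of
\eqref{main}. The local vanishing in the argument is well known (cf.\ \cite{Kov99}). See
\cite{AJ89} for the analogous statement about Kodaira vanishing, and \cite{Vo24} for
other generic vanishing theorems on singular varieties.

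\begin{proof}[Proof of \eqref{sharp}]
Let $\mu:\widetilde X\to X$ be a projective resolution that is an isomorphism over the
smooth locus. By Grauert--Riemenschneider vanishing, $R^j\mu_*\omega_{\widetilde X}=0$
for $j>0$. As $X$ is Cohen--Macaulay, Grothendieck duality then gives
$$\mathbf R\mu_*\sO_{\widetilde X}\simeq
\mathbf R\sHom(\mu_*\omega_{\widetilde X},\omega_X).$$
The cokernel $\sQ$ of the inclusion $\mu_*\omega_{\widetilde X}\subseteq\omega_X$ has
finite support. Since $\omega_X$ has depth $n$ at every closed point,
$\sExt^j(\sQ,\omega_X)=0$ for $j<n$. Also $\sExt^j(\omega_X,\omega_X)=0$ for $j>0$. It
follows that
$$R^j\mu_*\sO_{\widetilde X}\simeq\sExt^{j+1}(\sQ,\omega_X)=0\qquad\text{for }0<j<n-1.$$

Put $\nu=\mu\times\id_{\widehat A}$. By normality, flat base change and the projection
formula, $\nu_*\nu^*\sL=\sL$ and $R^j\nu_*\nu^*\sL=0$ for $0<j<n-1$. For $i<n$ the Leray
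spectral sequence therefore gives an injection
$$R^i{\pi_{\widehat A}}_*\sL\hookrightarrow R^i(\pi_{\widehat A}\circ\nu)_*\nu^*\sL.$$
The target is zero by \eqref{GV}, applied to $\lambda\circ\mu$.
\end{proof}

\end{document}
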